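\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\bb}{\mathbf b}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jD}{\langle D\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
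\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The exact modulus of continuity of the water waves flow map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to multiplicative constants, the modulus of continuity of the
flow map of the water waves system at a prescribed datum $u_0$, over an
arbitrary bottom. It is $\delta+K(\delta,u_0)$, where the Peetre functional $K$
measures how well $u_0$ is approximated by functions with $m$ more derivatives.

With surface tension, on $\T^d$ and for $s>2+\frac d2$, one has $m=\frac32$.
This holds at every datum if $d=1$, and for $d\geq2$ as soon as, at one time,
the free surface contains no straight line. Without surface tension, on $\R^d$
or $\T^d$ and for $s>1+\frac d2$, one has $m=1$ at every datum, the extra
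derivative being measured in uniformly local norms. As consequences we
characterize the data at which the flow map is Lipschitz, and we find its
optimal H\"older exponent in weaker norms on every ball.

\smallskip\noindent
\textbf{\textit{Keywords---}} Flow map, Modulus of continuity, Quasi-linear,
$K$-functional, Water waves system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The regularity of the flow map gives a practical way to separate quasi-linear
equations from semi-linear ones. An equation solved by Picard iteration has a
locally Lipschitz flow map. In contrast, the flow map of the Burgers equation
is not H\"older continuous \cite{Kato}, and that of the Benjamin--Ono equation
on the line is neither $C^2$ \cite{MST} nor uniformly continuous on bounded
sets \cite{KT}. For the Euler equations on $\R^n$, Inci \cite{Inci} used the
smoothness of the Lagrangian formulation to prove that the flow map is nowhere
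locally uniformly continuous. Li \cite{Li} observed that its formal derivative
is unbounded along a solution which is in $H^k$ but not in $H^{k+1}$.

For the water waves system we work in the Cauchy theory of Alazard, Burq and
Zuily, which requires $s>2+\frac d2$ with surface tension \cite{ABZ11} and
$s>1+\frac d2$ without \cite{ABZ14}. In the second case the flow map is
continuous, by Nguyen \cite{Nguyen}; see also \cite{IPTT}. Chen, Marzuola,
Spirn and Wright \cite{CMSW} showed that with surface tension it is not $C^3$ at
low regularity. The closest work to ours is that of Said \cite{Said1}. He
proves that for $s>2+\frac d2$ the flow map is not uniformly continuous on balls
centered at the origin. He also proves that it is not $C^1$ unless one gives up
at least $\frac12$ derivative with surface tension, and at least one derivative
without. In \cite{Said2} he shows that on $\T$, with surface tension and
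$s>\frac72$, a loss of $\frac12$ derivative gives Lipschitz bounds after a
change of variables depending on the solution.

These results on water waves do not say how the flow map behaves at a given
datum. This is the question we answer. Compared with \cite{Said1}:
\begin{itemize}
\item we obtain matching upper and lower bounds for the modulus of continuity at
each individual datum, with no smallness assumption;
\item without surface tension we cover the whole range $s>1+\frac d2$;
\item with surface tension, on $\T^d$, the loss needed for Lipschitz bounds turns
out to be exactly $\frac32$, so the change of variables in \cite{Said2} cannot be
dispensed with;
\item the failure of uniform continuity follows on every ball and at every small
fixed time, with the optimal H\"older exponents in weaker norms.
\end{itemize}

\subsection{Assumptions on the domain}
Let $d\geq1$ and $\DD=\R$ or $\T$. The fluid occupies
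\[
\Omega_t=\{(x,y)\in\mathcal O:\ y<\eta(t,x)\},
\]
where $\mathcal O\subset\DD^d\times\R$ is a fixed connected open set. We write
$\Sigma_t$ for the graph of $\eta(t)$. The bottom is only required to stay away
from the surface:
\begin{equation}\label{H}
\{y>\eta(t,x)-h\}\subset\mathcal O\quad\text{for some }h>0.\tag{H}
\end{equation}
The part of $\mathcal O$ above the fluid plays no role, so this is the setting of
\cite{ABZ11,ABZ14,Said1}. Infinite depth is allowed.

\subsection{The equations}
The velocity is $v=\nabla_{x,y}\phi$, where $\phi$ is the variational harmonic
extension of $\psi=\phi|_{\Sigma_t}$, with Neumann condition on the bottom. Put
\[
\zeta=\nabla\eta,\qquad \alpha=1+|\zeta|^2,\qquad
\partial_n=(\partial_y-\zeta\cdot\nabla)|_{\Sigma_t},\qquad
G(\eta)\psi=\partial_n\phi .
\]
The trace $(V,B)$ of $v$ on $\Sigma_t$ is given by
$B=\alpha^{-1}(\zeta\cdot\nabla\psi+G(\eta)\psi)$ and $V=\nabla\psi-B\zeta$.
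With $g>0$, $\kappa\in\{0,1\}$ and $H(\eta)=\DIV(\zeta/\sqrt\alpha)$, the
Zakharov--Craig--Sulem system is
\begin{equation}\label{WW}
\partial_t\eta=G(\eta)\psi,\qquad
\partial_t\psi=-g\eta+\kappa H(\eta)-\tfrac12|\nabla\psi|^2+\tfrac12\alpha B^2 .
\end{equation}

When $\kappa=0$, let $R$ be the variational harmonic extension of
$g\eta+\frac12(|V|^2+B^2)$. Then $R=-\partial_t\phi$, and the pressure is
$P=R-gy-\frac12|v|^2$ \cite{ABZ13}. The Taylor coefficient is
$a=-\partial_yP|_{\Sigma_t}$.

\subsection{The modulus of continuity of the flow map}
Throughout the paper $s>1+\kappa+\frac d2$, and we use the following notation.
\[
\begin{array}{lllll}
\kappa=1: & \DD=\T, & m=\frac32, & u=(\eta,\psi), &
X^\sigma=H^{\sigma+\frac12}\times H^\sigma;\\[3pt]
\kappa=0: & \DD=\R\text{ or }\T, & m=1, & u=(\eta,\psi,V,B), &
X^\sigma=H^{\sigma+\frac12}\times H^{\sigma+\frac12}\times H^\sigma\times H^\sigma .
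\end{array}
\]
The norm of $X^\sigma$ is $\norm{\cdot}_\sigma$. A \emph{state} is an element
$u\in X^s$ satisfying \eqref{H}. If $\kappa=0$ we also require that $(V,B)$ be
the velocity associated with $(\eta,\psi)$, and that $\inf a>0$. A set of states
is \emph{bounded} if $\norm u_s$, $1/h$ and, for $\kappa=0$, $1/\inf a$ are
bounded on it. A \emph{solution} is a continuous curve of states solving
\eqref{WW}. Given a solution $u$ on $[0,T]$ with datum $u_0$, set
\[
\omega_{u_0}(\delta)=\sup\Big\{\sup_{0\leq t\leq T}\norm{u'(t)-u(t)}_s:\
u'\text{ a solution},\ \norm{u'_0-u_0}_s\leq\delta\Big\}.
\]

Let $(\chi_q)_{q\in\mathbb Z^d}$ be a smooth partition of unity on $\R^d$ made of
translates of one compactly supported function. For a function space $E$ put
$\norm f_{E_\ul}=\sup_q\norm{\chi_qf}_E$. On the torus $E_\ul=E$. Define
\[
K(\delta,u)=\inf_{u_1\in X^s\cap X^{s+m}_\ul}
\big(\norm{u-u_1}_s+\delta\norm{u_1}_{X^{s+m}_\ul}\big).
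\]
On the torus, $K(\delta,u)$ is comparable to
$\norm{\min(1,\delta\jD^m)u}_s$.

\begin{theorem}\label{thmST}
Let $\kappa=1$, $s>2+\frac d2$, and let $u$ be a solution on
$[0,T]\times\T^d$. If $d\geq2$, assume that for at least one $t_0\in[0,T]$ the
surface $\Sigma_{t_0}$, lifted to $\R^{d+1}$, contains no straight line. Then
there are $C,\delta_0>0$ such that every state within distance $\delta_0$ of
$u_0$ generates a solution on $[0,T]$, and
\begin{equation}\label{main}
C^{-1}\big(\delta+K(\delta,u_0)\big)\leq\omega_{u_0}(\delta)
\leq C\big(\delta+K(\delta,u_0)\big),\qquad 0<\delta\leq\delta_0 .
\end{equation}
\end{theorem}

The geometric assumption is only used for the lower bound. It holds with
$t_0=0$ on an open dense set of data (Lemma \ref{generic}).

\begin{theorem}\label{thmG}
Let $\kappa=0$, $s>1+\frac d2$, and let $u$ be any solution on
$[0,T]\times\R^d$ or $[0,T]\times\T^d$. Then the conclusions of Theorem
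\ref{thmST} hold, now with $m=1$.
\end{theorem}

\begin{corollary}\label{corP}
In the setting of either theorem, $\omega_{u_0}(\delta)=O(\delta)$ if and only if
$u_0\in X^{s+m}_\ul$. On the torus and for $0<\theta<1$,
$\omega_{u_0}(\delta)=O(\delta^\theta)$ if and only if the Littlewood--Paley
blocks of $u_0$ satisfy $\norm{\Delta_ju_0}_s=O(2^{-jm\theta})$.
\end{corollary}

\begin{corollary}\label{corB}
Let $\kappa\in\{0,1\}$, and let $\cB$ be an open ball of states, with any center,
which is bounded in the sense above. Let $T$ be the existence time given by
Proposition \ref{cauchy}.
\begin{enumerate}
\item For every sufficiently small $t>0$ and every $\nu\in[0,m]$,
\[
\sup\big\{\norm{u'(t)-u(t)}_{s-\nu}:\ u_0,u_0'\in\cB,\
\norm{u_0'-u_0}_s\leq\delta\big\}\approx\delta^{\nu/m}\qquad(\delta\to0).
\]
If $\kappa=0$, the same holds with $\norm{u'(t)-u(t)}_{s-\nu}$ replaced by
$\sup_{[0,T]}\norm{\eta'-\eta}_{H^{s+\frac12-\nu}}$.
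\item For every function $\varpi(\delta)\to0$, the set of $u_0\in\cB$ with
$\omega_{u_0}=O(\varpi)$ is meagre.
\end{enumerate}
\end{corollary}

\begin{remark}
The cases $\nu=0$ and $\nu<m$ of Corollary \ref{corB}(1) contain the conclusions
of \cite{Said1} for gravity waves and for periodic gravity-capillary waves.
Three cases are not treated here: surface tension on $\R^d$; surface tension on
$\T^d$, $d\geq2$, when every $\Sigma_t$ contains a line; and the smaller values of
$s$ reached for instance in \cite{Ai,AIT}.
\end{remark}

\subsection{Strategy of the proof}
For the Burgers equation, a perturbation of size $\delta$ moves the
characteristics by about $\delta$. Translating $u$ by such an amount costs about
$\norm{\min(1,\delta\jD)u}_{H^s}$. On $\R^d$ the displacement is square
integrable, so it cannot act with full strength on many unit cubes at once.
This is the origin of the uniformly local norm in Theorem \ref{thmG}.

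With surface tension there is a stronger effect. High frequency waves follow the
geodesics of $\Sigma_t$ and oscillate at the rate $|\xi|^{3/2}$, where $|\xi|$ is
measured in the metric of $\Sigma_t$. Replacing $\eta$ by $(1-\delta)\eta$ raises
this rate by about $\delta|\xi|^{3/2}$, except where the geodesic is horizontal.
A geodesic which stays horizontal is a straight line.

To make this rigorous we reduce the system to $\partial_tw+\cP_uw=F$, as in
\cite{AM,ABZ11,ABZ14}. We need more than the boundedness of $F$ proved there:
$F$ must be Lipschitz at the top level of regularity, and its $K$-functional must
be controlled by that of $u$. This is the purpose of Section \ref{secE}. The upper
bound is then a sharp form of the Bona--Smith argument \cite{BS}, in the spirit
of nonlinear interpolation \cite{Tartar,ABITZ}.

For the lower bound no ansatz is available, because the datum is prescribed. We
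test the equation for the difference of two solutions against a function built
from $w$ itself. With surface tension, the required positivity comes from an
escape function, as in observability estimates (see \cite{Zhu} for water waves).
Without surface tension, we perturb the flow by point sources placed above the
surface. Their strengths are chosen by a construction modelled on Pisier's formula
for the $K$-functional of the couple $(L_1(A_0),L_\infty(A_1))$ \cite{Pisier}.

\section{A general upper bound}\label{secU}

Primes denote quantities attached to a second state or solution. We write
$\norm\cdot$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, and
$\Pi_\Lambda$ for a smooth cutoff to frequencies $|\xi|\lesssim\Lambda$. Implicit
constants are uniform for $0<\delta\leq1$ and for states in a bounded set. Along
a fixed solution,
\[
\cK=\cK(\delta)=\delta+K(\delta,u_0).
\]
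This function is concave and nondecreasing, and it tends to $0$ with $\delta$.
The rules (P1)--(P4) of paradifferential calculus are recalled in Appendix
\ref{app}.

\subsection{Prerequisites on the Cauchy problem}

\begin{proposition}[\cite{ABZ11}, \S\S5--6; \cite{ABZ14}, \S\S4--6]\label{cauchy}
\leavevmode
\begin{enumerate}
\item For each bounded set of states there is $T>0$ such that its elements
generate unique solutions on $[-T,T]$, with values in a bounded set.
\item Two solutions on $[0,T]$ with values in a bounded set satisfy, for all
$t,t_0\in[0,T]$,
\begin{equation}\label{weak}
\norm{(u'-u)(t)}_{s-m}\lesssim\norm{(u'-u)(t_0)}_{s-m}.
\end{equation}
\item If $\kappa=0$, then $\norm{(\partial_t+V\cdot\nabla)a}_{L^\infty}\lesssim1$.
\end{enumerate}
\end{proposition}

These references are written on $\R^d$. The proofs are the same on $\T^d$; see
also \cite{ABZ16,Said2}.

\subsection{Admissible quantities}
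Below, $E,E_1,E_2$ are finite products of $L^2$-based Sobolev spaces, possibly
anisotropic, on $\DD^d$ or on a horizontal strip. Put
\[
E^\sigma=\langle D_x\rangle^{-\sigma}E,\qquad E^+=(E^m)_\ul,\qquad
K_E(\delta,f)=\inf_{f_1\in E\cap E^+}\big(\norm{f-f_1}_E+\delta\norm{f_1}_{E^+}\big).
\]
We write $H^+=(L^2)^+$, and we omit the index of $K_E$ when $E=L^2$. For
$\eps>0$ the kernel of $(1-\Pi_\Lambda)\jD^{-\eps}$ has $L^1$ norm
$O(\Lambda^{-\eps})$. Hence, for all $\theta>0$,
\begin{equation}\label{Ksmall}
K_E(\delta,f)\leq\theta K_{E^\eps}(\delta,f)+C_\theta\,\delta\norm f_E .
\end{equation}

\begin{definition}
A function $f=f(u)$ of the state is \emph{admissible in $E$} if, on bounded sets,
\[
\norm f_E\lesssim1,\qquad\norm{f'-f}_E\lesssim\norm{u'-u}_s,\qquad
K_E(\delta,f)\lesssim\delta+K(\delta,u).
\]
We write $f_1\equiv f_2$ in $E$ when $f_1-f_2$ is admissible in $E$.
\end{definition}

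\begin{definition}
On $\R^d$, a bounded operator $\cA:E_1\to E_2$ is \emph{almost local} if
$\norm{\chi_p\cA\chi_q}_{E_1\to E_2}\leq C_N\langle p-q\rangle^{-N}$ for all $N$.
On $\T^d$ the condition is void. A map $\Psi:E_1\to E_2$ is \emph{regular} if it
commutes with translations in $x$, is $C^2$, and, uniformly on bounded sets,
$\Psi,D\Psi,D^2\Psi$ are bounded and $D\Psi$ is almost local.
\end{definition}

Almost local operators are bounded for the uniformly local norms.

\begin{lemma}\label{regular}
If $\Psi:E_1\to E_2$ is regular, then
$K_{E_2}(\delta,\Psi(f))\lesssim\delta+K_{E_1}(\delta,f)$ on bounded sets. In
particular, regular maps preserve admissibility.
\end{lemma}

\begin{proof}
If $f_1$ realizes $K_{E_1}(\delta,f)$ up to a factor $2$, then
$\norm{f_1}_{E_1}\leq3\norm f_{E_1}$. Since $\Psi$ is Lipschitz on bounded sets,
it is enough to show that $\norm{\Psi(f)}_{E_2^+}\lesssim1+\norm f_{E_1^+}$ on
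bounded sets of $E_1$. Let $\mathsf d_\varsigma f=f(\cdot+\varsigma)-f$.

If $m=1$, translation invariance and almost locality give
\[
\norm{\mathsf d_\varsigma\Psi(f)}_{(E_2)_\ul}\lesssim
\norm{\mathsf d_\varsigma f}_{(E_1)_\ul}\lesssim|\varsigma|\,\norm f_{E_1^+},
\]
and we let $\varsigma\to0$. If $m=\frac32$, we are on the torus, where
\[
\norm f^2_{E^{3/2}}\approx\norm f_E^2+
\int_{|\varsigma|<1}\norm{\mathsf d_\varsigma^2f}_E^2\,|\varsigma|^{-3-d}\,d\varsigma .
\]
Taylor's formula gives $\norm{\mathsf d_\varsigma^2\Psi(f)}_{E_2}\lesssim
\norm{\mathsf d_\varsigma^2f}_{E_1}+\norm{\mathsf d_\varsigma f}_{E_1}^2$, and we
conclude with
\[
\int_{|\varsigma|<1}\norm{\mathsf d_\varsigma f}_{E_1}^4|\varsigma|^{-3-d}\,d\varsigma
\lesssim\norm f^4_{E_1^{3/4}}\leq\norm f_{E_1}^2\norm f^2_{E_1^{3/2}}.\qedhere
\]
\end{proof}

Products, traces, paradifferential operators and the remainders in (P1)--(P3)
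define regular maps between the spaces on which they are bounded (Lemma
\ref{local}). This remains true when the symbols are smooth functions of $\zeta$.
We shall use this fact without further mention.

\subsection{The upper bound}
In Sections \ref{secST} and \ref{secG} we construct $w$ and $F$, admissible in
$L^2$, and operators $\cP=\cP_u$ of order $m$, with the following properties.
\begin{enumerate}
\item[(A1)] Every solution satisfies $\partial_tw+\cP w=F$. The propagator
$\cU(t,t')$ of $\partial_t+\cP$ is bounded on each $H^\sigma$ and for the norm of
$H^+$.
\item[(A2)] $\norm{(\cP'-\cP)f}+\norm{(\cP'-\cP)^*f}\lesssim
\norm{u'-u}_{s-m}\norm f_{H^+}+\norm{u'-u}_s\norm f$.
\item[(A3)] $u=\Psi(w,r)$, where $\Psi:L^2\times E\to X^s$ is regular,
$E\subset L^2$, $r$ is admissible in $E^\eps$ for some $\eps>0$, and
$\norm{r'-r}\lesssim\norm{u'-u}_{s-m}+\norm{w'-w}$.
\end{enumerate}

\begin{proposition}\label{upper}
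Assume {\rm(A1)--(A3)}. Then, on bounded sets,
\begin{equation}\label{recover}
\norm{u'-u}_s\lesssim\norm{w'-w}+\norm{u'-u}_{s-m}.
\end{equation}
A solution $u$ on $[0,T]$ satisfies
\begin{equation}\label{Kprop}
\delta+K(\delta,w(t))\approx\delta+K(\delta,u(t))\approx\cK(\delta).
\end{equation}
If $\norm{u_0'-u_0}_s\leq\delta$, then, as long as $u'$ stays in a given bounded
set,
\begin{equation}\label{up}
\norm{(u'-u)(t)}_s\lesssim\delta+K(t\delta,u_0).
\end{equation}
For small $\delta$, $u'$ exists and satisfies \eqref{up} on all of $[0,T]$.
\end{proposition}

\begin{proof}
By (A3), $\norm{u'-u}_s\lesssim\norm{w'-w}+\norm{r'-r}_E$. The last term is at
most $\theta\norm{r'-r}_{E^\eps}+C_\theta\norm{r'-r}$, and a small $\theta$ gives
\eqref{recover}. In the same way, Lemma \ref{regular} and \eqref{Ksmall} give
$K(\delta,u)\lesssim\delta+K(\delta,w)$. The converse holds because $w$ is
admissible. Duhamel's formula and (A1) now yield
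\[
K(\delta,w(t))\lesssim K(\delta,w(0))+\int_0^t\big(\delta+K(\delta,w(t'))\big)\,dt'.
\]
Gronwall's lemma, applied in both directions of time, proves \eqref{Kprop}.

Put $\cD(t)=\norm{(u'-u)(t)}_s$. Let $f\in L^2$, and let $f_1$ realize
$K(t\delta,f)$ up to a factor $2$. To $f-f_1$ we apply the $L^2$ bound for the
propagators. To $f_1$ we apply
\[
(\cU'-\cU)(t,t')f_1=-\int_{t'}^t\cU'(t,t'')(\cP'-\cP)\,\cU(t'',t')f_1\,dt''
\]
together with (A1), (A2) and \eqref{weak}. For $0\leq t'\leq t$ this gives
\[
\norm{(\cU'-\cU)(t,t')f}\lesssim K(t\delta,f)+\norm f\int_0^t\cD .
\]
Subtract the Duhamel formulas for $w'$ and $w$, and use this bound with $f=w(0)$
and $f=F(t')$. Since $w$ and $F$ are admissible, \eqref{recover} and \eqref{Kprop}
give $\cD(t)\lesssim\delta+K(t\delta,u_0)+\int_0^t\cD$. This implies \eqref{up}.

Finally, a small neighborhood of $u([0,T])$ is a bounded set of states. For the
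Taylor condition this follows from \eqref{aadm} below, whose proof does not use the
sign of $a$. The right side of \eqref{up} tends to $0$ with $\delta$, so the last
assertion follows by continuation.
\end{proof}

\subsection{The key estimate and the proof of the theorems}

\begin{proposition}\label{key}
Let $u$ be a solution on $[0,T]$. If $\kappa=0$, let $t_0=0$. If $\kappa=1$, let
$t_0$ be a time at which $\Sigma_{t_0}$ contains no straight line. There are
$C,\tau_0>0$ such that, for all small $\delta$, some solution $u'$ with
$\norm{u'_0-u_0}_s\leq\delta$ has the following property. For every interval
$I=[t_1,t_2]\subset[0,T]$ containing $t_0$, of length $\tau\leq\tau_0$,
\begin{equation}\label{low}
\tau\,\cK(\delta)\leq C\Big(\cD(t_1)+\cD(t_2)+\int_I\cD\Big)+C_\tau\delta,
\qquad\cD(t)=\norm{(u'-u)(t)}_s .
\end{equation}
If $t_0=0$, the constants and the smallness of $\delta$ depend only on $\eta_0$
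and on a bounded set containing the two solutions.
\end{proposition}

This is proved in Sections \ref{secST} and \ref{secG}. By concavity of $\cK$, it
will be enough to construct $u'$ with $\norm{u_0'-u_0}_s\lesssim\delta$.

Theorems \ref{thmST} and \ref{thmG} follow. The upper bound is \eqref{up}.
Looking at $t=0$ gives $\omega_{u_0}(\delta)\geq\delta$, and then \eqref{low}
gives the lower bound. There remains the case $\kappa=1$, $d=1$, where $\eta(t)$
is constant in $x$ for every $t$. Then $G(\eta)\psi$ is constant and has mean
zero, so $\psi$ is constant as well. Thus $\cK(\delta)\approx\delta$, and the
lower bound is trivial.

\section{Paralinearization with admissible remainders}\label{secE}

For a function $v$ on the fluid domain, put $\tilde v(x,z)=v(x,\eta(x)+z)$. It is
defined on a strip $\cS=\DD^d\times(-h_1,0)$, whose width we allow to decrease
finitely many times. The Laplacian becomes
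\[
L=\DIV_{x,z}(\mathsf M\nabla_{x,z})=\alpha\partial_z^2+\Delta-2\zeta\cdot\nabla\partial_z
-(\Delta\eta)\partial_z,\qquad
\mathsf M=\begin{pmatrix}I&-\zeta\\-\zeta^{\top}&\alpha\end{pmatrix}.
\]

\subsection{Elliptic estimates}
For $1\leq\sigma\leq s+\frac12$, the Dirichlet problem for $L$ defines an
isomorphism
\begin{equation}\label{iso}
H^\sigma(\cS)\to H^{\sigma-2}(\cS)\times H^{\sigma-\frac12}\times H^{\sigma-\frac12},
\end{equation}
uniformly for $\eta$ bounded in $H^{s+\frac12}$. This is classical. For $\sigma=1$
it is the Lax--Milgram lemma. For $\sigma>1$ the a priori estimate follows by
freezing the coefficients, since for $c=c(x)$ and small $\eps>0$
\[
\norm{cf}_{H^{\sigma-1}(\cS)}\lesssim\norm c_{L^\infty}\norm f_{H^{\sigma-1}(\cS)}
+\norm c_{H^{s-\frac12}}\norm f_{H^{\sigma-1-\eps}(\cS)} .
\]
Surjectivity follows by deforming $\eta$ to $0$. By Lemma \ref{local}(3), the
solution is a regular function of $\eta$ and of the data.

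Let $v$ and $v'$ be harmonic below the surfaces $\eta$ and $\eta'$. Then
$L(\tilde v'-\tilde v)=-\DIV_{x,z}((\mathsf M'-\mathsf M)\nabla_{x,z}\tilde v')$.
By \eqref{iso}, cutoffs in $z$ and Caccioppoli's inequality, on a thinner strip
$\cS_1$,
\begin{equation}\label{diff}
\norm{\tilde v'-\tilde v}_{H^\sigma(\cS_1)}\lesssim
\norm{(\mathsf M'-\mathsf M)\nabla_{x,z}\tilde v'}_{H^{\sigma-1}(\cS)}
+\norm{(\tilde v'-\tilde v)|_{z=0}}_{H^{\sigma-\frac12}}
+\norm{\tilde v'-\tilde v}_{L^2(\cS)} .
\end{equation}

If $v,v'$ are the variational extensions of $f,f'$, then
$\norm{\tilde v}_{H^1(\cS)}\lesssim\norm f_{H^{1/2}}$. When
$\norm{\eta'-\eta}_{L^\infty}$ is small we also have
\begin{equation}\label{var}
\norm{\tilde v'-\tilde v}_{H^1(\cS_1)}\lesssim\norm{f'-f}_{H^{\frac12}}
+\big\Vert(|\eta'-\eta|+|\zeta'-\zeta|)\nabla_{x,z}\tilde v\big\Vert_{L^2(\cS)} .
\end{equation}
To see this, let $\Theta(x,y)=(x,y+\vartheta(y-\eta)(\eta'-\eta))$, where the cutoff
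$\vartheta(z)$ equals $1$ on $\cS_1$ and vanishes below $\cS$. This map sends the
first fluid domain onto the second. The function $v'\circ\Theta$ solves a
variational problem whose matrix is $I+O(|\eta'-\eta|+|\zeta'-\zeta|)$ in the strip
and $I$ elsewhere. Subtracting the two variational identities and using
Poincar\'e's inequality gives \eqref{var}. When $\norm{\eta'-\eta}_{L^\infty}$ is
not small, the Lipschitz bounds which we deduce from \eqref{var} follow from
boundedness.

\begin{lemma}\label{harm}
Let $v=v(u)$ be harmonic below the surface, with $\tilde v$ a bounded and
Lipschitz function of the state in $H^1(\cS)$. Let $1\leq\sigma\leq s+\frac12$. If
$\tilde v|_{z=0}$ is admissible in $H^{\sigma-\frac12}$, then $\tilde v$ is admissible
in $H^\sigma$ of a thinner strip. This applies to the variational extension of any
function admissible in $H^{\sigma-\frac12}$.
\end{lemma}

\begin{proof}
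By interior regularity, $\tilde v$ is bounded in $H^{s+\frac12}\subset H^{1+m}$ on
interior strips. It is therefore admissible in $H^1$ there. Let $\vartheta(z)$
equal $1$ near the top and $0$ near the bottom of $\cS$. Then
\[
L(\vartheta\tilde v)=\DIV_{x,z}(\tilde v\,\mathsf M\nabla_{x,z}\vartheta)
+\nabla_{x,z}\vartheta\cdot\mathsf M\nabla_{x,z}\tilde v .
\]
Suppose that $\tilde v$ is admissible in $H^{\sigma_1}$ near
$\supp\partial_z\vartheta$, with $1\leq\sigma_1\leq s-\frac12$. The right side is then
admissible in $H^{\sigma_1-1}$. By \eqref{iso}, $\vartheta\tilde v$ is admissible in
$H^{\min(\sigma,\sigma_1+1)}$. We conclude by iteration. The last assertion follows
from \eqref{var}.
\end{proof}

\subsection{The normal derivative}
Put $\mu=\frac12+\kappa$, so that $\zeta\in H^{s-\frac12}\subset C^\mu$. Let
\[
\lambda^{(1)}=\sqrt{\alpha|\xi|^2-(\zeta\cdot\xi)^2},\qquad
A_\pm^{(1)}=\alpha^{-1}(i\zeta\cdot\xi\pm\lambda^{(1)}).
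\]
If $\kappa=0$, set $A_\pm=A^{(1)}_\pm$. If $\kappa=1$, set
$A_\pm=A_\pm^{(1)}+A_\pm^{(0)}$, where
\[
A_-^{(0)}+A_+^{(0)}=\alpha^{-1}\Delta\eta,\qquad
A_-^{(1)}A_+^{(0)}+A_-^{(0)}A_+^{(1)}=i\,\partial_\xi A_-^{(1)}\cdot\partial_xA_+^{(1)} .
\]
Then $\lambda=\alpha A_+-i\zeta\cdot\xi$ is the symbol of $G(\eta)$ used in
\cite{ABZ11,ABZ14}. The next proof follows Alazard and M\'etivier \cite{AM}, who
use Alinhac's good unknown. We go through it to check that each remainder is
admissible.

\begin{lemma}\label{para}
Let $\tilde v$ be admissible in $H^{s+\frac12}(\cS)$, with $L\tilde v$ admissible in
$H^{s-\frac12}(\cS)$ if $\kappa=0$, and $L\tilde v=0$ if $\kappa=1$. Put
$b=\partial_z\tilde v$ and $v^\sharp=\tilde v-T_b\eta$. Then
$(\partial_z-T_{A_+})v^\sharp|_{z=0}$ is admissible in $H^{s+\mu-1}$.
\end{lemma}

\begin{proof}
For $k\leq3$, $\partial_z^k\tilde v$ is admissible in $L^2_zH^{s+\frac12-k}$. If
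$k=3$ and $\kappa=0$, this is seen by differentiating the equation in $z$; the
products involved are bounded because $s>1+\frac d2$. By Sobolev embedding,
\begin{equation}\label{breg}
\nabla_{x,z}^kb\in L^2_zC_*^{\mu-k},\qquad k=0,1,2 .
\end{equation}
In this proof $\equiv$ refers to $L^2_zH^{s+\mu-\frac32}$. Let
$L^\sharp=T_\alpha\partial_z^2+\Delta-2T_\zeta\cdot\nabla\partial_z-T_{\Delta\eta}\partial_z$.
By (P1), (P2) and \eqref{breg},
\[
(L-L^\sharp)\tilde v\equiv T_{\partial_zb}\alpha-2T_{\nabla b}\cdot\zeta-T_b\Delta\eta
\equiv2T_\zeta\cdot T_{\partial_zb}\zeta-2T_{\nabla b}\cdot\zeta-T_b\Delta\eta .
\]
When we expand $L^\sharp T_b\eta$, the terms with two derivatives on $b$ and the term
$T_{\Delta\eta}T_{\partial_zb}\eta$ are $\equiv0$ by \eqref{breg}. What remains is
\[
L^\sharp T_b\eta\equiv2T_{\nabla b}\cdot\zeta+T_b\Delta\eta-2T_\zeta\cdot T_{\partial_zb}\zeta .
\]
Adding the two relations, we get $L^\sharp v^\sharp\equiv L\tilde v\equiv0$.

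For $k\leq2$, $\partial_z^kv^\sharp$ is admissible in $L^2_zH^{s+\frac12-k}$. By the
choice of $A_\pm$ and (P1),
\[
T_{1/\alpha}L^\sharp-(\partial_z-T_{A_-})(\partial_z-T_{A_+})=\sum_{k\leq2}\cA_k\partial_z^k,
\qquad\cA_k\text{ of order }2-k-\mu .
\]
So $W=(\partial_z-T_{A_+})v^\sharp$, which is admissible in $L^2_zH^{s-\frac12}$,
satisfies $(\partial_z-T_{A_-})W\equiv0$. We apply (P4) to $\vartheta W$, with a cutoff
$\vartheta$ as above. The solution operator is regular, by Lemma \ref{local}(3). If
$\kappa=0$ this gives the result at once. If $\kappa=1$, a first application shows that
$W$ is admissible in $L^2_zH^{s+\frac12}$ near $z=0$, and a second one concludes.
\end{proof}

\begin{corollary}\label{DN}
If $\kappa=1$ and $U=\psi-T_B\eta$, then $V$ and $B$ are admissible in $H^{s-1}$, and
\begin{equation}\label{DN1}
G(\eta)\psi\equiv T_\lambda U-T_V\cdot\nabla\eta\quad\text{in }H^{s+\frac12}.
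\end{equation}
If $\kappa=0$ and $\tilde v$ is as in Lemma \ref{para}, with trace $f$ at $z=0$, then
\begin{equation}\label{DN0}
\partial_z\tilde v|_{z=0}\equiv T_{A_+}f,\qquad\partial_nv\equiv T_\lambda f
\quad\text{in }H^{s-\frac12}.
\end{equation}
\end{corollary}

\begin{proof}
Let $\kappa=1$. By Lemma \ref{harm}, $\tilde\phi$ is admissible in
$H^{s+\frac12}(\cS)$, which gives the claim on $V$ and $B$. The functions $\nabla B$
and $\partial_z^2\tilde\phi|_{z=0}$ are admissible in $H^{s-2}\subset L^\infty$. Hence
$\nabla\psi\equiv\nabla U+T_B\zeta$ and, by Lemma \ref{para}, $B\equiv T_{A_+}U$ in
$H^{s+\frac12}$. Therefore
\begin{align*}
G(\eta)\psi=\alpha B-\zeta\cdot\nabla\psi
&\equiv T_\alpha B+2T_{B\zeta}\cdot\zeta-T_\zeta\cdot\nabla\psi-T_{\nabla\psi}\cdot\zeta\\
&\equiv T_\lambda U+T_{B\zeta-\nabla\psi}\cdot\zeta .
\end{align*}

Let $\kappa=0$. The function $T_b\eta|_{z=0}$ is admissible in $H^{s+\frac12}$. By
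\eqref{breg}, $T_{\partial_zb}\eta$ is admissible in $L_z^2H^s\cap H^1_zH^{s-1}$, so its
trace is admissible in $H^{s-\frac12}$. This proves the first relation. The second
follows from $\partial_nv=\alpha\partial_z\tilde v-\zeta\cdot\nabla f$ and (P1), (P2).
\end{proof}

\section{The water waves system with surface tension}\label{secST}

Here $\kappa=1$ and $\DD=\T$. Put $\cT=\partial_t+T_V\cdot\nabla$, and fix
$0<\eps<\min(\frac12,s-2-\frac d2)$.

\subsection{Reduction of the system}
By \eqref{WW}, $\partial_t\eta$ and $\partial_t\psi$ are admissible in $H^{s-1}$ and
$H^{s-\frac32}$. The shape derivative formula \cite[\S2]{ABZ11} reads
\[
\partial_t(G(\eta)\psi)=G(\eta)(\partial_t\psi-B\partial_t\eta)-\DIV(V\partial_t\eta).
\]
With Lemma \ref{harm} for $\sigma=s-1$, it shows that $\partial_tB$ is admissible in
$H^{s-\frac52}\subset C_*^{-1/2}$. The system can be written as
\[
(\partial_t+V\cdot\nabla)\eta=B,\qquad
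(\partial_t+V\cdot\nabla)\psi=-g\eta+H(\eta)+\tfrac12(|V|^2+B^2).
\]
By (P1) and (P2) we get, in $H^s$,
\[
\cT\psi\equiv H(\eta)+T_BB-T_{B\zeta}\cdot V,\qquad
\cT T_B\eta\equiv T_B\cT\eta\equiv T_BB-T_{B\zeta}\cdot V .
\]
Bony's linearization, applied to $\zeta/\sqrt\alpha$, gives
$H(\eta)\equiv-T_\ell\eta$ in $H^s$, where
\[
\ell=\big(1-\tfrac i2\partial_x\cdot\partial_\xi\big)\ell^{(2)},\qquad
\ell^{(2)}=\alpha^{-\frac12}\big(|\xi|^2-\alpha^{-1}(\zeta\cdot\xi)^2\big).
\]
Together with \eqref{DN1}, this yields
\begin{equation}\label{sysST}
\cT\eta\equiv T_\lambda U\ \text{ in }H^{s+\frac12},\qquad
\cT U\equiv-T_\ell\eta\ \text{ in }H^s .
\end{equation}

By \cite[Proposition 4.8]{ABZ11} there are symbols $\mathsf p,\mathsf q,\gamma$, of
orders $\frac12,0,\frac32$, with the following properties. Each is the sum of a
positive principal part, smooth in $(\zeta,\xi)$, and of a part of one order less,
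linear in $\nabla^2\eta$ with coefficients smooth in $(\zeta,\xi)$. The associated
operators preserve real functions. In each of the pairs
\[
(T_{\mathsf p}T_\lambda,\,T_\gamma T_{\mathsf q}),\qquad
(T_{\mathsf q}T_\ell,\,T_\gamma T_{\mathsf p}),\qquad(T_\gamma,\,T_\gamma^*),
\]
the first two terms of the symbolic expansions agree. The differences are thus sums
of remainders from (P1), of order lower by $\frac32$. The principal part of $\gamma$ is
\[
\gamma_0=\big(|\xi|^2-\alpha^{-1}(\zeta\cdot\xi)^2\big)^{3/4}.
\]

Set
\[
\cP=T_V\cdot\nabla+iT_\gamma,\qquad\beta=\gamma_0^{2s/3},\qquad
w=T_\beta(T_{\mathsf p}\eta+iT_{\mathsf q}U).
\]
The operator $\cP+\cP^*$ is of order $0$. A function of $\gamma_0$ has zero Poisson
bracket with $\gamma_0$, and $\partial_t\zeta\in L^\infty$. So, by (P1),
\begin{equation}\label{comm}
[\partial_t+\cP,T_{f(\gamma_0)}]\ \text{ has the same order as the symbol }f(\gamma_0).
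\end{equation}
Since $\partial_t\nabla^2\eta\in H^{s-3}\subset C_*^{-1}$, the commutators of $\cT$ with
$T_{\mathsf p}$ and $T_{\mathsf q}$ have orders $\frac12$ and $0$. Hence \eqref{sysST} gives
$\partial_tw+\cP w=F$, with $w$ and $F$ admissible in $L^2$. The energy estimate, combined
with \eqref{comm} for $f(\gamma_0)=\gamma_0^{2\sigma/3}$, bounds the propagator on
$H^\sigma$. This proves (A1).

By \eqref{var} and \eqref{diff} with $\sigma=s-1$, we have
$\norm{\tilde\phi'-\tilde\phi}_{H^{s-1}(\cS)}\lesssim\norm{u'-u}_{s-\frac32}$. Taking traces,
\begin{equation}\label{weakST}
\norm{(V'-V,\,B'-B,\,\partial_t\eta'-\partial_t\eta)}_{H^{s-\frac52}}\lesssim\norm{u'-u}_{s-\frac32}.
\end{equation}
The same norm therefore controls $V'-V$ in $C_*^{\eps-\frac12}$, $\zeta'-\zeta$ in
$C^\eps$, and $\nabla^2(\eta'-\eta)$ in $C_*^{\eps-1}$. It follows that
\begin{equation}\label{dP}
\cP'-\cP-iT_{\gamma_0'-\gamma_0}\ \text{ has order }\tfrac32-\eps,
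\text{ with norm}\lesssim\norm{u'-u}_{s-\frac32},
\end{equation}
and that (A2) holds.

Finally, let $\mathsf p_0,\mathsf q_0$ be the principal parts of $\mathsf p,\mathsf q$. We have
\[
\eta=T_{1/(\beta\mathsf p_0)}\RE w+\cA_1\eta,\qquad
\psi=T_{1/(\beta\mathsf q_0)}\IM w+\cA_2U+T_B\eta ,
\]
where $\cA_1,\cA_2$ have order $-\frac12$ and depend smoothly on
$\eta\in H^{s+\frac12-\eps}$. With \eqref{weakST}, this is (A3) for $r=(\eta,\psi,B)$ and
$E=X^{s-\eps}\times H^{s-1-\eps}$.

\subsection{Surfaces without straight lines}
As $\eta$ is bounded, $\Sigma$ contains a straight line if and only if $\eta$ is constant
along a line of $\R^d$.

\begin{lemma}\label{generic}
The functions which are constant along no line form an open dense subset of
$H^{s+\frac12}(\T^d)$.
\end{lemma}

\begin{proof}
The complement is closed, by compactness of $\T^d\times\mathbb S^{d-1}$. For density, take
a trigonometric polynomial with frequencies $|k|\leq N$. Add to it
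$\theta\sum_{j\leq d}2^{-j}\cos(Mx_j)$, with $\theta\neq0$ small and $M>N\sqrt d$ an integer.
Restrict the sum to a line with unit direction $\hat\xi$. Only the added terms contribute
to the frequency $M\max_j|\hat\xi_j|>N$. They cannot cancel, because
$2^{-j}>\sum_{j<i\leq d}2^{-i}$.
\end{proof}

The effect of flattening the surface is described by the nonnegative symbol
\begin{equation}\label{e0}
e_0=\frac1{\gamma_0}\frac d{d\delta}\Big|_{\delta=0}\gamma_0\big((1-\delta)\zeta,\xi\big)
=\frac{3(\zeta\cdot\xi)^2}{2\alpha^2\gamma_0^{4/3}}\approx(\zeta\cdot\hat\xi)^2,
\qquad\hat\xi=\frac\xi{|\xi|}.
\end{equation}
We write $\{\gamma_0,c\}=\partial_\xi\gamma_0\cdot\partial_xc-\partial_x\gamma_0\cdot\partial_\xi c$.

\begin{lemma}\label{escape}
If $\Sigma$ contains no straight line, there are $C_0>0$ and a smooth real symbol $c$,
homogeneous of degree $-\frac12$, such that $\{\gamma_0,c\}+C_0e_0\geq1$.
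\end{lemma}

\begin{proof}
Let $\varrho(x,\hat\xi)=(\zeta(x)\cdot\hat\xi)^2$. This function vanishes identically on no
line $x+\R\hat\xi$. By compactness there are $l,c_0>0$ such that
$l^{-1}\int_0^l\varrho(x+r\hat\xi,\hat\xi)\,dr\geq2c_0$ for all $(x,\hat\xi)$. The function
\[
c_1(x,\hat\xi)=\int_0^l(1-r/l)\,\varrho(x+r\hat\xi,\hat\xi)\,dr
\]
then satisfies $\hat\xi\cdot\nabla_xc_1\geq2c_0-\varrho$. Approximating it in $C^1$, we obtain
a smooth $c_1$ with $\hat\xi\cdot\nabla_xc_1\geq c_0-\varrho$. Put $c=|\xi|^{-1/2}c_1$. On
$|\xi|=1$, the first derivatives of $\gamma_0-|\xi|^{3/2}$ are $O(\sqrt\varrho)$. Hence
\[
\{\gamma_0,c\}\geq\tfrac32(c_0-\varrho)-C\sqrt\varrho\geq c_0-C'\varrho .
\]
It remains to divide by $c_0$ and to use \eqref{e0}.
\end{proof}

\subsection{Proof of Proposition \ref{key} with surface tension}

\subsubsection*{Choice of the perturbation}
Let $u''$ be the solution equal to $((1-\delta)\eta(t_0),\psi(t_0))$ at time $t_0$. For small
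$\delta$ it exists on $[0,T]$, by Proposition \ref{upper}. If $t_0=0$ we take $u'=u''$.
Otherwise we take $u_0'=u_0+\Pi_\Lambda(u_0''-u_0)$. By \eqref{weak},
\[
\norm{u_0'-u_0}_s\lesssim\Lambda^{\frac32}\delta,\qquad
\norm{u_0'-u_0}_{s-\frac32}\lesssim\delta,\qquad
\norm{u_0'-u_0''}_{s-\eps-\frac32}\lesssim\Lambda^{-\eps}\delta .
\]
The last two bounds persist on $[0,T]$, by \eqref{weak} at the regularities $s$ and $s-\eps$.
Thus $\delta^{-1}(\eta'-\eta)(t_0)=-\eta(t_0)+O(\Lambda^{-\eps})$ in $W^{1,\infty}$. Moreover
$\delta^{-1}(\eta'-\eta)$ is bounded in $H^{s-1}$ and, by \eqref{weakST}, Lipschitz in time with
values in $H^{s-\frac52}$. It is therefore uniformly H\"older in time with values in
$W^{1,\infty}$.

Consequently the symbol
\[
e=\frac{\gamma_0'-\gamma_0}{\delta\gamma_0}
\]
is bounded in $\Gamma^0_\eps$. It is uniformly close to $e_0(t_0)$ when $\Lambda$ is large and
$|t-t_0|$, $\delta$ are small. Let $c$ and $C_0$ be given by Lemma \ref{escape} at time $t_0$.
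Since $\eta$ is H\"older in time with values in $C^2$, we can fix $\Lambda$ and $\tau_0$ so that,
for small $\delta$,
\begin{equation}\label{pos}
\{\gamma_0,c\}+C_0e\geq\tfrac12\qquad\text{for }|t-t_0|\leq\tau_0 .
\end{equation}

\subsubsection*{Splitting at the frequency $\delta^{-2/3}$}
Say that a family $\cA_\delta$ has \emph{type} $\nu$ if, uniformly in $\delta$, $\cA_\delta$ has
order $\nu$ and $\delta^{-1}\cA_\delta$ has order $\nu+\frac32$. In that case
$\norm{\cA_\delta f}\lesssim K_{H^\nu}(\delta,f)$. We write $o(\cK)$ for a quantity which, for every
$\theta>0$, is at most $\theta\cK+C_\theta\delta$. By \eqref{Kprop} and \eqref{Ksmall},
$\norm{\cA_\delta w}$ is $O(\cK)$ if $\nu=0$, and $o(\cK)$ if $\nu<0$. Put
\[
n=\frac{\delta\gamma_0}{1+\delta\gamma_0},\qquad W=T_nw,\qquad Z=T_{1-n}(w'-w).
\]
The symbols $n$, $\delta^{-1}n$ and $\delta(1-n)$ are bounded in $\Gamma^0_{3/2}$,
$\Gamma^{3/2}_{3/2}$ and $\Gamma^{-3/2}_{3/2}$ respectively. By \eqref{comm}, both $T_n$ and
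$[\partial_t+\cP,T_n]$ have type $0$. As $F$ is admissible,
\begin{equation}\label{W}
\norm W+\norm{(\partial_t+\cP)W}\lesssim\cK,\qquad\norm W_{H^{-\eps}}=o(\cK).
\end{equation}
Let $n_0=\delta\langle\xi\rangle^{3/2}/(1+\delta\langle\xi\rangle^{3/2})$, so that
$K(\delta,w)\approx\norm{n_0(D)w}$. The symbol $n_0/n$ is bounded in $\Gamma^0_{3/2}$, and
$n_0(D)-T_{n_0/n}T_n$ has type $-1$. By \eqref{Kprop} we deduce that
\begin{equation}\label{Wlow}
\cK\lesssim\norm{W(t)}+\delta .
\end{equation}

Since $(1-n)(\gamma_0'-\gamma_0)=en$, \eqref{dP} and (P1) show that
$T_{1-n}(\cP'-\cP)-iT_eT_n$ has type $-\eps$. In particular $T_{1-n}(\cP'-\cP)$ is bounded on
$L^2$. The difference of the two solutions satisfies
\begin{equation}\label{difference}
(\partial_t+\cP)(w'-w)=F'-F-(\cP'-\cP)(w'-w)-(\cP'-\cP)w .
\end{equation}
Applying $T_{1-n}$ and using \eqref{comm}, we get in $L^2$
\begin{equation}\label{Z}
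(\partial_t+\cP)Z=-iT_eW+O(\cD)+o(\cK),\qquad\norm Z\lesssim\cD .
\end{equation}

\subsubsection*{Conclusion}
Integrate $\frac d{dt}(Z,W)$ over $I$. Since $\cP+\cP^*$ is bounded, \eqref{W} and \eqref{Z} give
\begin{equation}\label{one}
\Big|\int_I(T_eW,W)\,dt\Big|\lesssim\cK\Big(\cD(t_1)+\cD(t_2)+\int_I\cD\Big)+\cK\,o(\cK).
\end{equation}
Next integrate $\frac d{dt}(T_cW,W)$. Both $T_c$ and $[\cP,T_c]-T_{\{\gamma_0,c\}}$ have order
$-\frac12$, so \eqref{W} gives
\begin{equation}\label{two}
\int_I(T_{\{\gamma_0,c\}}W,W)\,dt=\cK\,o(\cK).
\end{equation}
By \eqref{pos}, \eqref{two} and G\aa rding's inequality, $\int_I\norm W^2dt$ is bounded by a constant
times the right side of \eqref{one}. By \eqref{Wlow}, so is $\tau\cK^2$. We divide by $\cK$ and
take $\theta$ small compared with $\tau$ in the definition of $o(\cK)$. This proves \eqref{low},
and with it Theorem \ref{thmST}.\qed

\section{The gravity water waves}\label{secG}

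Here $\kappa=0$, and again $\cT=\partial_t+T_V\cdot\nabla$. We use the norm
$\norm f_{\ell^2L^\infty}^2=\sum_q\norm{\chi_qf}_{L^\infty}^2$, which on the torus is the
$L^\infty$ norm. It is dominated by $\norm f_{H^\sigma}$ when $\sigma>\frac d2$.

\subsection{Reduction of the system}
Applying Lemma \ref{harm} to $\phi$, then to the components of $v=\nabla_{x,y}\phi$, and then to
$R$, we find that $\tilde\phi$, $\tilde v$ and $\tilde R$ are admissible in $H^{s+\frac12}(\cS)$.
The function $Q=P+gy=R-\frac12|v|^2$ solves
\[
\Delta_{x,y}Q=-|\nabla_{x,y}v|^2,\qquad Q|_\Sigma=g\eta .
\]
Since $H^{s-\frac12}(\cS)$ is an algebra, \eqref{DN0} applies to $Q$. Thus
\begin{equation}\label{aadm}
a-g=-\partial_z\tilde Q|_{z=0}\quad\text{is admissible in }H^{s-\frac12}.
\end{equation}
We also need two estimates in weaker norms.

\begin{lemma}\label{weakG}
On bounded sets, $\norm{a'-a}_{\ell^2L^\infty}\lesssim\norm{u'-u}_{s-\frac12}$. Moreover there is
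$\eps_0>0$ such that two solutions with $\norm{u_0'-u_0}_{s-1}\lesssim\delta$ satisfy
\begin{equation}\label{time}
\norm{(V'-V)(t)-(V'-V)(0)}_{\ell^2L^\infty}\lesssim t^{\eps_0}\delta .
\end{equation}
\end{lemma}

\begin{proof}
The gradients of $\tilde\phi,\tilde v,\tilde R,\tilde Q$ are bounded in
$H^{s-\frac12}(\cS)\subset C^\eps$ for small $\eps>0$. So \eqref{var}, followed by \eqref{diff} with
$\sigma=1$ and $\sigma=s$, gives
\begin{equation}\label{bulk}
\norm{(\tilde\phi'-\tilde\phi,\tilde R'-\tilde R,\tilde v'-\tilde v)}_{H^1(\cS)}\lesssim\norm{u'-u}_{s-1},
\qquad\norm{\tilde v'-\tilde v}_{H^s(\cS)}\lesssim\norm{u'-u}_{s-\frac12}.
\end{equation}
The function $\tilde Q'-\tilde Q$ has trace $g(\eta'-\eta)$ and solves
\[
L(\tilde Q'-\tilde Q)=-\DIV_{x,z}\big((\mathsf M'-\mathsf M)\nabla_{x,z}\tilde Q'\big)+f,\qquad
|f|\lesssim|\zeta'-\zeta|+|\nabla_{x,z}(\tilde v'-\tilde v)| .
\]
We apply the boundary Schauder estimate \cite[\S8.11]{GT} on each unit box. It bounds the
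$C^{1,\eps}$ norm of $\tilde Q'-\tilde Q$ by the following norms, taken on a larger box:
\[
\norm{\tilde Q'-\tilde Q}_{L^2}+\norm{\eta'-\eta}_{C^{1,\eps}}+\norm f_{L^{2(d+1)}} .
\]
Locally $H^{s-1}(\cS)\subset L^{2(d+1)}$ and $H^s(\DD^d)\subset C^{1,\eps}$. Summing the squares
over the boxes and using \eqref{bulk} proves the first claim.

Next, $\partial_t\tilde v=-\widetilde{\nabla_{x,y}R}+\partial_t\eta\,\partial_z\tilde v$. By
\eqref{weak} and \eqref{bulk}, $\tilde v'-\tilde v$ is $O(\delta)$ in $H^1(\cS)$, and its time
derivative is $O(\delta)$ in $L^2(\cS)$. By the trace inequality, $(V'-V)(t)-(V'-V)(0)$ is
$O(t^{1/2}\delta)$ in $L^2$. It is also $O(\delta)$ in $H^{s-1}$, and $s-1>\frac d2$. Interpolation
gives \eqref{time}.
\end{proof}

As in \cite{ABZ14}, we use the unknowns $\zeta$ and $U=V+T_\zeta B$. With
$D_t=\partial_t+V\cdot\nabla$, Euler's equations and the fact that $v$ is curl free and divergence
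free give
\[
D_tV=-a\zeta,\quad D_tB=a-g,\quad D_t\zeta_i=\partial_nv_i+\zeta_i\partial_nv_{d+1},\quad
\DIV V=-\partial_nv_{d+1}.
\]
In particular $D_t\zeta$ is admissible in $H^{s-1}\subset L^\infty$. By (P3),
$[\cT,T_\zeta]B\equiv0$ in $H^s$. Then (P1), (P2), \eqref{aadm} and \eqref{DN0} give
\begin{align*}
\cT U&\equiv-a\zeta+T_\zeta(a-g)\equiv-T_a\zeta&&\text{in }H^s,\\
\cT\zeta&\equiv T_\lambda V+T_\zeta T_\lambda B\equiv T_\lambda U&&\text{in }H^{s-\frac12}.
\end{align*}
Therefore $\partial_tw+\cP w=F$, with $w$ and $F$ admissible in $L^2$, where
\[
w=\begin{pmatrix}\jD^sU\\ \jD^{s-\frac12}\zeta\end{pmatrix},\qquad
\cP=T_V\cdot\nabla+T_N,\qquad
N=\begin{pmatrix}0&a|\xi|^{\frac12}\\-\lambda|\xi|^{-\frac12}&0\end{pmatrix}\in\Gamma^{1/2}_{1/2}.
\]

Let $J=\operatorname{diag}(\lambda/|\xi|,a)$. This matrix is positive, $JN$ is antisymmetric, and
$D_tJ$ is bounded by Proposition \ref{cauchy}(3). By (P1) and (P3), the energy
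$\RE(T_Jf,f)+C\norm f_{H^{-1}}^2$ is equivalent to $\norm f^2$, and its derivative is $O(\norm f^2)$
along solutions of $\partial_tf+\cP f=0$. Commuting with $\jD^\sigma$ gives the bound on $H^\sigma$,
and Lemma \ref{local}(3) gives the bound on $H^+=H^1_\ul$. This proves (A1). The same argument, with
$J^{-1}$, applies to $\partial_t-\cP^*$.

By Lemma \ref{local}(2), Lemma \ref{weakG} and interpolation,
\begin{align}
\norm{T_Y\cdot\nabla f}&\lesssim\norm Y_{\ell^2L^\infty}\norm f_{H^+},\label{TY}\\
\norm{T_{N'-N}f}&\lesssim\norm{u'-u}_{s-\frac12}\norm f_{H^{1/2}_\ul}
\lesssim\big(\norm{u'-u}_{s-1}\norm f_{H^+}\big)^{\frac12}\big(\norm{u'-u}_s\norm f\big)^{\frac12}.\label{TN}
\end{align}
The adjoints satisfy the same bounds. This proves (A2).

Finally, \eqref{DN0} gives $\DIV U\equiv T_\varrho B$ in $H^{s-\frac12}$, where the symbol
$\varrho=-\lambda+i\zeta\cdot\xi$ is elliptic. So $r=(B-T_{1/\varrho}\DIV U,\ \eta,\ \psi)$ is admissible
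in $(H^{s+\frac12})^3$. From $w\in L^2$ and $r\in(H^s)^3$ we recover by regular maps first $U$ and
$\zeta$, then $B$, then $V=U-T_\zeta B$, and lastly
\[
\eta=\Pi_1\eta+(1-\Pi_1)\Delta^{-1}\DIV\zeta,\qquad
\psi=\Pi_1\psi+(1-\Pi_1)\Delta^{-1}\DIV(V+B\zeta).
\]
Since $\norm{r'-r}\lesssim\norm{u'-u}_{s-1}+\norm{w'-w}$, this proves (A3).

\subsection{Point sources}\label{sources}
Adding a smooth function to $\psi$ does not in general produce a state, because the new velocity may
only be in $H^{s-\frac12}$. We use instead potentials which are harmonic across the surface. In this
subsection $\eta=\eta_0$.

Let $\cE$ be the fundamental solution of the Laplacian in $\R^{d+1}$, normalized by
$\nabla\cE(X)=X/|X|^{d+1}$. Let $L_0=1+\norm{\nabla\eta}_{L^\infty}$. Let $\vartheta$ be a cutoff equal
to $1$ near $0$ and supported in the ball of radius $\min(h,1)/(4L_0)$. Given $x_0\in\DD^d$,
$1\leq j\leq d$ and a small $\eps>0$, put $X_0=(x_0,\eta(x_0))$, $X_*=X_0+\eps(-e_j,2L_0)$ and
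\[
\Phi^0(X)=(1+4L_0^2)^{\frac{d+1}2}\,\eps^d\,\vartheta(X-X_0)\,\cE(X-X_*),
\]
where $(e_j)$ is the standard basis of $\R^d$. The pole $X_*$ lies above the surface, at distance
$\approx\eps$, and $\nabla_x\Phi^0(X_0)=e_j$.

Away from the pole, $\Delta_{x,y}\Phi^0=\eps^d\rho$, where $\rho$ is supported near $X_0$ and bounded in
every $C^k$, uniformly in $x_0$ and $\eps$. Let $\Phi^1$ be the variational solution of
$\Delta_{x,y}\Phi^1=\rho$ in $\mathcal O\cap\{y<\norm\eta_{L^\infty}+2\}$, with zero Dirichlet condition on
the top and Neumann condition on the bottom. By Poincar\'e's inequality and interior regularity, the
linear map
\begin{equation}\label{corr}
\rho\mapsto(\Phi^1,\nabla_{x,y}\Phi^1)|_\Sigma\quad\text{is bounded from }H^k\text{ to }H^{s+\frac12}
\end{equation}
for $k$ large, on functions supported in $\{|y-\eta|\leq\min(h,1)/4\}$.

In the fluid, $\Phi=\Phi^0-\eps^d\Phi^1$ is the variational extension of its trace. Set
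\[
\bb(x_0,j,\eps)=(0,\ \Phi|_\Sigma,\ \nabla_x\Phi|_\Sigma,\ \partial_y\Phi|_\Sigma)\in X^s .
\]
Since $(V,B)$ is linear in $\psi$, adding to $u_0$ a small linear combination of such vectors gives a
state.

\subsection{Key Lemma}

\begin{lemma}\label{dual}
Let $f\in L^2$ be real valued with $\norm f\lesssim1$, and let $\delta$ be small. There are a finite linear
combination $\bb$ of point sources, whose $V$ component we call $Y$, and a function $k\in H^1$, such that
\[
\norm\bb_s\lesssim\delta,\qquad\norm k+\delta\norm k_{H^+}\lesssim1,\qquad
K(\delta,f)\lesssim|(T_Y\cdot\nabla f,k)|+\delta .
\]
\end{lemma}

\begin{proof}
We may assume $f\neq0$.

\emph{Localization.} By \eqref{corr}, we can fix $\eps$ so small that the $V$ component of
$\bb(x_0,j,\eps)$ is within $1/(8d)$ of $e_j$ at $x_0$, for all $x_0$ and $j$. These components are
uniformly Lipschitz. Choose a fine lattice $(x_q)$, an associated smooth partition of unity
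$(\varphi_q)$, and cutoffs $0\leq\tilde\varphi_q\leq1$ equal to $1$ near $\supp\varphi_q$. If the mesh is
small enough, the $V$ component $Y_{q,j}$ of $\bb_{q,j}=\bb(x_q,j,\eps)$ satisfies
\begin{equation}\label{near}
|Y_{q,j}-e_j|\leq\frac1{4d}\quad\text{on }\supp\tilde\varphi_q .
\end{equation}
By bounded overlap and \eqref{corr},
\begin{equation}\label{l2}
\Big\Vert\sum_qc_q\bb_{q,j}\Big\Vert_s\lesssim\Big(\sum_qc_q^2\Big)^{\frac12}.
\end{equation}

\emph{Distribution of $\delta$ among the cells.} Put $f_q=\varphi_qf$. For $M>0$ let
\[
\delta_q=\inf\big\{r>0:\ \norm{\nabla(1-r^2\Delta)^{-\frac12}f_q}\leq M\big\}.
\]
If $f_q\neq0$, the norm in this formula is a continuous strictly decreasing function of $r$, bounded by
$\norm{f_q}/r$. So $\delta_q$ is continuous in $M$, satisfies $\delta_q\leq\norm{f_q}/M$, and tends to
infinity as $M\to0$. We can therefore choose $M$ such that $\sum_q\delta_q^2=\delta^2$. With
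$\mathsf g_q=(1-\delta_q^2\Delta)^{-1}f_q$ we have
\begin{equation}\label{level}
(\nabla f_q,\nabla\mathsf g_q)=\norm{\nabla\mathsf g_q}^2+\delta_q^2\norm{\nabla^2\mathsf g_q}^2\leq M^2,
\quad\text{with equality if }\delta_q>0 .
\end{equation}
In particular $\norm{f_q-\mathsf g_q}\leq\delta_qM$. The function $f_1=\sum_q\tilde\varphi_q\mathsf g_q$ thus
satisfies $\norm{f-f_1}\lesssim\delta M$ and $\norm{f_1}_{H^+}\lesssim M+1$. Hence
\begin{equation}\label{KM}
K(\delta,f)\lesssim\delta M+\delta .
\end{equation}

\emph{Positivity in one cell.} Suppose $\delta_q>0$, and let $\tilde Y=\tilde\varphi_q(Y_{q,j}-e_j)$. Then
\[
(Y_{q,j}\cdot\nabla f,\varphi_q\partial_j\mathsf g_q)
=(\partial_jf_q,\partial_j\mathsf g_q)+(\tilde Y\cdot\nabla f_q,\partial_j\mathsf g_q)+O(M).
\]
In the second term we write $f_q=(1-\delta_q^2\Delta)\mathsf g_q$ and integrate by parts once. By
\eqref{level}, it is at most $(\norm{\tilde Y}_{L^\infty}+C\delta_q)M^2$ in absolute value. Summing in $j$ and
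using \eqref{near} and \eqref{level}, we get for small $\delta$
\begin{equation}\label{cell}
\sum_j(Y_{q,j}\cdot\nabla f,\varphi_q\partial_j\mathsf g_q)\geq\tfrac12M^2-CM .
\end{equation}

\emph{Summation.} Keep a finite set of indices $q$ carrying at least half of $\sum\delta_q^2$. Given signs
$\sigma_q=\pm1$, put
\[
\bb^j=\sum_q\sigma_q\delta_q\bb_{q,j},\qquad Y^j=\sum_q\sigma_q\delta_qY_{q,j},\qquad
k^j=\frac1{\delta M}\sum_q\sigma_q\delta_q\varphi_q\partial_j\mathsf g_q .
\]
By \eqref{l2} and \eqref{level}, $\norm{\bb^j}_s\lesssim\delta$ and
$\norm{k^j}+\delta\norm{k^j}_{H^+}\lesssim1$. When $\sum_j(Y^j\cdot\nabla f,k^j)$ is averaged over the signs,
the off-diagonal terms disappear. By \eqref{cell}, the average is at least $\frac14\delta M-C\delta$. So for
some $j$ and some signs, $(Y^j\cdot\nabla f,k^j)\geq\delta M/(4d)-C\delta$. By (P2), replacing $Y^j$ by
$T_{Y^j}$ costs $O(\delta)$. We conclude with \eqref{KM}.
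\end{proof}

\subsection{Proof of Proposition \ref{key} without surface tension}
Apply Lemma \ref{dual} to $f=w(0)$, and take $u_0'=u_0+\bb$. Then $(V'-V)(0)=Y$. Extend $k$ in time by
solving $\partial_tk=\cP^*k$. We still have $\norm{k(t)}+\delta\norm{k(t)}_{H^+}\lesssim1$. Splitting $f$ as in
the definition of $K$, we see that
\begin{equation}\label{pair}
|(\cA f,k(t))|\lesssim\delta^{-1}\big(\norm\cA_{H^+\to L^2}+\norm{\cA^*}_{H^+\to L^2}\big)K(\delta,f).
\end{equation}
The identities below are justified by mollifying $k(0)$ and passing to the limit.

Let $\mathcal Q(t)=(T_Y\cdot\nabla w(t),k(t))$. By Lemma \ref{dual} and \eqref{Kprop},
$\cK\lesssim|\mathcal Q(0)|+\delta$. Moreover
\[
\frac{d\mathcal Q}{dt}=(T_Y\cdot\nabla F,k)+([\cP,T_Y\cdot\nabla]w,k).
\]
By (P1), the commutator has order $1$, with norm $\lesssim\norm Y_{W^{1,\infty}}$. By Lemma \ref{local}(2), it
maps $H^+$ to $L^2$ with norm $\lesssim\norm Y_{H^s}\lesssim\delta$, and so does its adjoint. Thus \eqref{pair}
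gives
\begin{equation}\label{Q}
|\mathcal Q(t)-\mathcal Q(0)|\lesssim t\,\cK .
\end{equation}

On the other hand, pairing \eqref{difference} with $k$, we get
\begin{align*}
\frac d{dt}(w'-w,k)+\mathcal Q={}&(F'-F,k)-(w'-w,(\cP'-\cP)^*k)\\
&-(T_{V'-V-Y}\cdot\nabla w,k)-(T_{N'-N}w,k).
\end{align*}
The first two terms on the right are $O(\cD)$, by admissibility of $F$, (A2) and \eqref{weak}. The third is
$O(t^{\eps_0}\cK)$, by \eqref{time}, \eqref{TY} and \eqref{pair}. For the fourth, write $w=w_0+w_1$ with
$\norm{w_0}+\delta\norm{w_1}_{H^+}\lesssim\cK$. Since $\cK\lesssim1$, \eqref{TN} gives
\[
|(T_{N'-N}w_1,k)|+|(w_0,T_{N'-N}^*k)|\lesssim(\cK\cD)^{\frac12}+\cK\cD^{\frac12}
\lesssim\theta\cK+\theta^{-1}\cD
\]
for every $\theta\in(0,1)$. Integrating over $[0,\tau]$ and using \eqref{Q}, we obtain
\[
\tau\cK\lesssim\cD(0)+\cD(\tau)+\theta^{-1}\int_0^\tau\cD+\tau(\theta+\tau^{\eps_0}+\tau)\cK+\delta .
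\]
For $\theta$ and $\tau_0$ small, this is \eqref{low}. Theorem \ref{thmG} is proved.\qed

\section{Proof of the corollaries}

\subsection{Proof of Corollary \ref{corP}}
If $u_0\in X^{s+m}_\ul$, then $K(\delta,u_0)=O(\delta)$. Conversely, if $K(\delta,u_0)=O(\delta)$, then $u_0$ is
the limit in $X^s$ of a sequence bounded in $X^{s+m}_\ul$, so it belongs to this space. The second statement is
the usual description of the real interpolation space $(X^s,X^{s+m})_{\theta,\infty}$.\qed

\subsection{Proof of Corollary \ref{corB}}
Let $K^\flat\gtrsim K$ be the functional defined with $E^m$ in place of $(E^m)_\ul$. The proofs of admissibility
and of \eqref{Kprop} apply without change to $K^\flat$, with no need for almost locality.

\subsubsection*{High frequency bumps}
Fix a state $u_*$. We claim that for large integers $\Lambda$ there are $\bb^\Lambda\in X^s$, with zero $\eta$
component, such that $u_*+\rho\bb^\Lambda$ is a state for small $\rho$, and
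\begin{equation}\label{bump}
\norm{\bb^\Lambda}_s\lesssim1,\qquad K(\Lambda^{-m},\bb^\Lambda)\gtrsim1,\qquad
\limsup_{\Lambda\to\infty}K^\flat(\theta\Lambda^{-m},\bb^\Lambda)\lesssim\theta^{\frac12}\quad(0<\theta\leq1).
\end{equation}
If $\kappa=1$, take $\bb^\Lambda=(0,\Lambda^{-s}\cos\Lambda x_1)$.

If $\kappa=0$, take $\bb^\Lambda=\Lambda^{\frac d2-s}\bb(0,1,\Lambda^{-1})$. By \eqref{corr}, the contribution of
$\Phi^1$ tends to $0$ in $X^s$. So do the terms in which the gradient falls on $\vartheta$. The remaining part of
the velocity is a constant times $\Lambda^{\frac d2-s}f_\Lambda(\Lambda x)$, where, up to the cutoff,
\[
f_\Lambda(x)=\nabla\cE\big(x+e_1,\ \eta_\Lambda(x)-2L_0\big),\qquad
\eta_\Lambda(x)=\Lambda\big(\eta(x/\Lambda)-\eta(0)\big).
\]
The argument of $\nabla\cE$ has modulus $\approx\langle x\rangle$, and $\nabla\eta_\Lambda$ is bounded in
$H^{s-\frac12}_\ul$. Hence $\norm{\chi_qf_\Lambda}_{H^{s+1/2}}\lesssim\langle q\rangle^{-d}$. Thus $f_\Lambda$ is
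bounded in $H^{s+\frac12}$, and $|f_\Lambda(0)|\gtrsim1$. After rescaling, this part of the velocity is supported in a
fixed ball. Its norm is $\approx1$ in $H^s$, $\lesssim\Lambda^{1/2}$ in $H^{s+\frac12}$, and $\lesssim\Lambda^{-1}$ in
$H^{s-1}$. The $\psi$ component tends to $0$ in $L^2$, hence in $H^{s+\frac12}$ because $\nabla\psi=V+B\zeta$.

This gives the first and third bounds in \eqref{bump}. For the second, decompose the main part of the velocity as
$f_0+f_1$, and multiply by a cutoff equal to $1$ on its support. Taking the $H^s$ scalar product with the main part
itself gives $1\lesssim\norm{f_0}_{H^s}+\Lambda^{-1}\norm{f_1}_{H^{s+1}_\ul}$.

\subsubsection*{Proof of (1)}
The upper bound follows by interpolation between \eqref{weak} and boundedness in $X^s$.

For the lower bound take $u_*\in\cB$. If $\kappa=1$, we choose it so that its surface contains no line, by Lemma
\ref{generic}. Let $u_0=u_*+\rho\bb^\Lambda$ with $\rho$ small and fixed, and let $\delta=\Lambda^{-m}$. By
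monotonicity it suffices to consider these values of $\delta$. We write $o(1)$ for quantities tending to $0$ as
$\Lambda\to\infty$.

The surface $\eta_0$ does not depend on $\Lambda$, so Proposition \ref{key} applies with $t_0=0$ and uniform
constants. By \eqref{bump} and \eqref{up}, $\cK(\delta)\gtrsim1$ and $\cD(t)\lesssim t^{1/2}+o(1)$. Then \eqref{low}
on $[0,t]$ reads $t\lesssim\cD(t)+t^{3/2}+o(1)$. For each small fixed $t$, we deduce that $\cD(t)\geq c_t>0$ for
large $\Lambda$.

By \eqref{Kprop} for $K^\flat$ and by \eqref{bump}, for $A\geq1$,
\[
\norm{(1-\Pi_{A\Lambda})(u'-u)(t)}_s+\norm{(1-\Pi_{A\Lambda})(w'-w)(t)}\lesssim A^{-\frac12}+o(1).
\]
Fix $A$ large. Then $\norm{\Pi_{A\Lambda}(u'-u)(t)}_s\gtrsim1$, and therefore
$\norm{(u'-u)(t)}_{s-\nu}\gtrsim\Lambda^{-\nu}=\delta^{\nu/m}$.

Now let $\kappa=0$, and put $(Z_1,Z_2)=Z=\Pi_{A\Lambda}(w'-w)$. By \eqref{recover}, $\norm{Z(t)}\gtrsim1$. By
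\eqref{difference} and the adjoint bound in (A2), $(\partial_t+\cP)Z$ is bounded in $L^2$. So $\norm Z\gtrsim1$ on a
time interval $I$ independent of $\Lambda$. Also $\norm Z_{H^{-1/2}}\lesssim\norm{u'-u}_{s-\frac12}=o(1)$. The form
of $N$ then gives
\[
\frac d{dt}(\jD^{-\frac12}Z_1,Z_2)=(T_{\lambda/|\xi|}Z_1,Z_1)-(T_aZ_2,Z_2)+o(1).
\]
Integrating over $I$ and using G\aa rding's inequality, we get $\int_I\norm{Z_1}^2\lesssim\int_I\norm{Z_2}^2+o(1)$.
Hence $\sup_I\norm{Z_2}\gtrsim1$. Since $Z_2=\Pi_{A\Lambda}\jD^{s-\frac12}\nabla(\eta'-\eta)$, this gives
$\sup_I\norm{\eta'-\eta}_{H^{s+\frac12-\nu}}\gtrsim\Lambda^{-\nu}$.

\subsubsection*{Proof of (2)}
The sets $\{u_0\in\cB:\ K(\delta,u_0)\leq n\varpi(\delta)\text{ for }\delta\leq1/n\}$ are closed, and they have empty
interior by \eqref{bump}. By \eqref{main}, their union contains every $u_0$ with $\omega_{u_0}=O(\varpi)$, except, when
$\kappa=1$, those whose surface contains a line. The latter form a nowhere dense set, by Lemma \ref{generic}.\qed

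\appendix
\section{Paradifferential operators}\label{app}

\subsection{Symbolic calculus}
We use the quantization of \cite[\S2]{ABZ14}, which includes a low frequency cutoff. The class $\Gamma^\nu_\rho$
consists of the symbols of order $\nu$, smooth in $\xi\neq0$, whose regularity in $x$ is $W^{\rho,\infty}$ if $\rho\geq0$
and $C_*^\rho$ if $\rho<0$. An operator has order $\nu$ if it maps $H^\sigma$ to $H^{\sigma-\nu}$ for all $\sigma$. The
following facts are in \cite{Metivier} and \cite[\S2]{ABZ14}. In (P1) the operator norms are bounded by products of
seminorms of the symbols.

\smallskip\noindent
\textbf{(P1)} If $a\in\Gamma^\nu_\rho$, then $T_a$ has order $\nu+\max(0,-\rho)$. If $\rho>0$ and
$b\in\Gamma^{\nu'}_\rho$, then $T_aT_b-T_{a\#b}$ has order $\nu+\nu'-\rho$ and $T_a^*-T_{a^*}$ has order $\nu-\rho$, where
\[
a\#b=\sum_{|k|<\rho}\frac{\partial_\xi^ka\,\partial_x^kb}{i^{|k|}k!},\qquad
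a^*=\sum_{|k|<\rho}\frac{\partial_\xi^k\partial_x^k\bar a}{i^{|k|}k!}.
\]
In particular, if $a\in\Gamma^0_\rho$ with $0<\rho\leq1$ and $a\geq2c>0$, we have G\aa rding's inequality
$\RE(T_af,f)\geq c\norm f^2-C\norm f\,\norm f_{H^{-\rho}}$.

\smallskip\noindent
\textbf{(P2)} Let $\cR(a,b)=ab-T_ab-T_ba$. Then
\[
\norm{\cR(a,b)}_{H^{\sigma+\rho}}\lesssim\norm a_{C_*^\rho}\norm b_{H^\sigma}\quad(\sigma+\rho>0),\qquad
\norm{(a-T_a)\nabla f}\lesssim\norm a_{W^{1,\infty}}\norm f .
\]
For a smooth function $\mathcal F$, Bony's remainder $r_{\mathcal F}(f)=\mathcal F(f)-\mathcal F(0)-T_{D\mathcal F(f)}f$ maps
bounded sets of $H^\sigma$ to bounded sets of $H^{\sigma+\rho}$, for $0<\rho<\sigma-\frac d2$. Its derivatives of all orders
are bounded in the same way. This follows by induction from
\[
Dr_{\mathcal F}(f)k=T_kr_{D\mathcal F}(f)+(T_kT_{D^2\mathcal F(f)}-T_{kD^2\mathcal F(f)})f+\cR(D\mathcal F(f),k).
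\]

\smallskip\noindent
\textbf{(P3)} If $a\in\Gamma^\nu_0$ is homogeneous in $\xi$ and $V\in C^{1+\eps}$, then
$[T_V\cdot\nabla,T_a]-T_{V\cdot\nabla a}$ has order $\nu$, with a bound bilinear in $(V,a)$. In \cite{ABZ14} this is stated
as an estimate from $H^\nu$ to $L^2$ for $[T_a,\partial_t+T_V\cdot\nabla]$. It extends to all Sobolev indices because the
operator preserves dyadic frequency localization.

\smallskip\noindent
\textbf{(P4)} Let $A\in\Gamma^1_{1/2}+\Gamma^0_0$, with principal part satisfying $\RE A^{(1)}\leq-c|\xi|$. For every $\sigma$
and $f\in L^2_zH^\sigma$, the problem $(\partial_z-T_A)W=f$, $W|_{z=-h_1}=0$ has a unique solution. The map $f\mapsto W$ is
bounded into $L^2_zH^{\sigma+1}\cap H^1_zH^\sigma\subset C_zH^{\sigma+\frac12}$.

\subsection{Locality}
The next lemma is only needed on $\R^d$.

\begin{lemma}\label{local}
Consider a multilinear expression built from products, derivatives, traces, Fourier multipliers with smooth classical symbols,
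and paradifferential operators and their adjoints.
\begin{enumerate}
\item It is almost local in each argument, symbols included, between any Sobolev spaces on which it is bounded.
\item Write it as $\cA_bf$, and suppose that $\norm{\cA_bf}\lesssim\norm b_{\mathcal Z}\norm f_{H^\sigma}$. Here $\mathcal Z$ is
$L^\infty$, $W^{1,\infty}$, or $\Gamma^\nu_0$ with a sufficiently high seminorm. Then
\[
\norm{\cA_bf}\lesssim\Big(\sum_r\norm{\chi_rb}_{\mathcal Z}^2\Big)^{\frac12}\norm f_{H^\sigma_\ul}.
\]
\item The inverse of an almost local isomorphism is almost local. So is the propagator of a first order paradifferential
evolution equation which is well posed in $H^\sigma$. The bounds are uniform.
\end{enumerate}
\end{lemma}

\begin{proof}
The $j$-th dyadic piece of $T_bf(x)$ is an integral of $b(x',\cdot)$ and $f(x'')$ against a kernel which decays rapidly in
$2^j(x-x')$ and $2^j(x-x'')$. Each derivative of the kernel costs a factor $2^j$. So if two of the variables $x,x',x''$ are
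restricted to unit cubes at distance $l\geq1$, the sum over $j$ is a smoothing operator of norm $O(l^{-N})$ for all $N$. The other
building blocks have the same property, and it is stable under composition. For nearby cubes we use the assumed bound. This
proves (1). It also gives
\[
\norm{\chi_p\cA_{\chi_rb}(\chi_qf)}\lesssim\langle p-r\rangle^{-N}\langle q-r\rangle^{-N}
\norm{\chi_rb}_{\mathcal Z}\norm{\chi_qf}_{H^\sigma},
\]
and (2) follows from Young's inequality.

An operator $\cA$ is almost local if and only if all its iterated commutators with $x_1,\dots,x_d$ are bounded. Equivalently,
$\xi\mapsto e^{-ix\cdot\xi}\cA e^{ix\cdot\xi}$ is smooth in operator norm. This property passes to inverses. If $\cP$ is a
paradifferential operator of order $1$, then $e^{-ix\cdot\xi}\cP e^{ix\cdot\xi}-\cP$ is a smooth family of bounded operators on
$H^\sigma$. By Duhamel's formula, the conjugated propagator is then smooth in $\xi$. This proves (3).
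\end{proof}

\end{document}
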